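\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Almost sure global existence: an elementary proof]{An Elementary Proof of Almost Sure Global Existence for Supercritical Semilinear Wave Equations}
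\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Latocca's theorem~\cite{latocca}: on $\R^3$ and $\T^3$, the equation $\partial_t^2u-\Delta u+|u|^{p-1}u=0$ with $p>5$ has a global weak solution for almost all randomized data in $H^s\times H^{s-1}$, $s>\frac{p-3}{p-1}$. We modify the potential energy by averaging the free wave over one period of the nonlinear oscillation. The energy bound then follows from three pointwise inequalities of one-variable calculus, with no Littlewood--Paley theory, fractional chain rule or Gagliardo--Nirenberg inequality. Randomness is needed only to show that the free wave is bounded and H\"older continuous in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The supercritical wave equation}
Let $U$ be $\R^3$ or $\T^3$, and put
\[
f(y):=|y|^{p-1}y,\qquad F(y):=\frac{|y|^{p+1}}{p+1},\qquad s_p:=\frac{p-3}{p-1}.
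\]
This note concerns real-valued solutions of
\begin{equation}\tag{SLW$_p$}\label{SLW}
\left\{
\begin{array}{l}
\partial_t^2u-\Delta u+f(u)=0,\\[2pt]
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\cH^s:=H^s(U)\times H^{s-1}(U).
\end{array}
\right.
\end{equation}
The free wave with the same data is
\begin{equation}\label{free}
z(t):=\cos(t|\nabla|)u_0+\frac{\sin(t|\nabla|)}{|\nabla|}u_1 .
\end{equation}
Smooth solutions of \eqref{SLW} conserve the energy $\int_U\big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2+F(u)\big)\dd x$. When $p>5$ the scaling exponent $\frac32-\frac2{p-1}$ exceeds $1$, so the equation is energy-supercritical. Compactness still gives global weak solutions for data of finite energy \cite{segal,lions,strauss}. For $s<1$ the energy is in general infinite, and one asks instead that $u-z$ have finite energy. We use the definition of~\cite{latocca}.

\begin{definition}[Weak solutions]\label{defWeak}
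Write $U_T:=(-T,T)\times U$. A \emph{global weak solution} of \eqref{SLW} is a function $u=z+v$, with $z$ given by \eqref{free}, such that:
\begin{enumerate}[label=(\textit{\roman*})]
\item $v\in H^1(U_T)\cap L^{p+1}(U_T)$ for all $T>0$;
\item $v(0)=\partial_tv(0)=0$;
\item for all $\varphi\in\cC^2(\R\times U)$ with compact support,
\[
\int_\R\int_U\big(\partial_tv\,\partial_t\varphi-\nabla v\cdot\nabla\varphi-f(z+v)\varphi\big)\dd x\dd t=0 .
\]
\end{enumerate}
\end{definition}

\subsection{Previous works on probabilistic energy bounds}
The random data theory of wave equations was developed by Burq and Tzvetkov~\cite{BT08}, after Bourgain's work on the Schr\"odinger equation~\cite{bourgain}. In~\cite{BT14} they treated $p=3$ globally in time by applying Gr\"onwall's lemma to the energy of $v$. Such bounds were combined with compactness by Burq, Thomann and Tzvetkov~\cite{BTT} for the cubic equation in higher dimensions, and by Nahmod, Pavlovi\'c and Staffilani~\cite{NPS} for the Navier--Stokes system.

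For $p>3$ the direct Gr\"onwall argument fails. Oh and Pocovnicu~\cite{OP} handled $p=5$, $s>\frac12$, by integrating by parts in time and estimating the resulting pairing with $\partial_tz$ by Littlewood--Paley theory. L\"uhrmann and Mendelson~\cite{LM} treated $3<p<5$, $s>\frac{p-1}{p+1}$, using the modified potential $F(z+v)$ and the fractional chain rule. For the same powers, Sun and Xia~\cite{SX} reached $s>s_p$ on $\T^3$. Sun and Tzvetkov~\cite{ST} adapted the method of~\cite{OP} to fractional wave equations.

The case $p>5$ is due to Latocca~\cite{latocca}, and we know of no other proof. That argument expands $f(z+v)$ to order $\lceil\frac{p-3}2\rceil$ and integrates each term by parts in time. The terms are then bounded by product and chain rules in Besov spaces and a fractional Gagliardo--Nirenberg inequality. This in turn requires probabilistic Strichartz estimates in Besov spaces.

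\subsection{Main results and notation}

\subsubsection{Statement of the results}
Let $\mathcal M^s(U)$ be the set of laws of the randomizations of elements of $\cH^s$ (Wiener randomization on $\R^3$, Fourier randomization on $\T^3$). The definition is recalled in Section~\ref{secSetting}. We prove the main theorem of~\cite{latocca}. It is stated there for $p>5$, and the proof below applies to every $p>3$.

\begin{theorem}[Latocca]\label{thMain}
Let $p>3$, $s>s_p$, $U\in\{\R^3,\T^3\}$ and $\mu\in\mathcal M^s(U)$. Then \eqref{SLW} has a global weak solution for $\mu$-almost every $(u_0,u_1)\in\cH^s$.
\end{theorem}

We deduce it from a deterministic statement, in which $z$ need not solve any equation and need not have any regularity in $x$.

\begin{theorem}\label{thDet}
Let $p>3$, $U\in\{\R^3,\T^3\}$, and let $z$ be a real-valued function such that
\begin{equation}\label{hyp}
z\in\cC^0(\R,L^2(U))\cap\cC^{s_p}_{\mathrm{loc}}(\R,L^\infty(U)).
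\end{equation}
Then there is a function $v$ with properties (i)--(iii) of Definition~\ref{defWeak}. Moreover $(v,\partial_tv)$ belongs to $L^\infty_{\mathrm{loc}}(\R,\cH^1)$, and to $\cC^0(\R,\cH^r)$ for all $r<1$.
\end{theorem}

\begin{remark}
When $s<1$, the last assertion gives $(u,\partial_tu)\in\cC^0(\R,\cH^s)$ in Theorem~\ref{thMain}, as in~\cite{latocca}. We do not revisit the other results of that paper (invariant sets, finite speed of propagation, and the endpoint $s=s_p$ for $p<5$).
\end{remark}

\subsubsection{Notation}
We write $A\lesssim B$ for $A\le CB$, and indicate by subscripts some of the parameters on which $C$ depends. We set $\langle\rho\rangle:=(1+\rho^2)^{1/2}$ and $W^{r,q}:=\langle\nabla\rangle^{-r}L^q$. For $0<\sigma<1$ and a Banach space $B$, the space $\cC^\sigma_{\mathrm{loc}}(\R,B)$ consists of the maps $\R\to B$ that are $\sigma$-H\"older continuous on every bounded interval.

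\subsection{Heuristic argument and outline}

\subsubsection{The energy estimate}
This paragraph is only motivation. Suppose that $\partial_t^2v-\Delta v+f(z+v)=0$, where $z$ is bounded and $\sigma$-H\"older in time. For any potential $G(t,x,y)$, formally,
\[
\frac{\mathrm d}{\mathrm dt}\int_U\Big(\frac{|\partial_tv|^2+|\nabla v|^2}2+G(t,x,v)\Big)\dd x
=\int_U\Big(\big(\partial_yG-f(z+v)\big)\partial_tv+\partial_tG\Big)\dd x .
\]
If $G=F(y)$, the first term on the right has size $|v|^{p-1}|\partial_tv|$, which is too large when $p>3$. If $G=F(y+z)$, as in~\cite{LM}, this term vanishes, but the second contains the distribution $\partial_tz$. Between these two choices lies $\partial_yG=f(y+z_h)$, where $z_h$ is the mean of $z$ over a time interval of length $h$. For large $|v|$ the two terms then have sizes
\[
h^{\sigma}|v|^{p-1}|\partial_tv|\qquad\text{and}\qquad h^{\sigma-1}|v|^p .
\]
Take $h=|v|^{-\frac{p-1}2}$, which up to a constant is the period of the oscillator $\ddot y+f(y)=0$ at amplitude $|v|$. For $\sigma=s_p$ the two sizes become $|v|^{\frac{p+1}2}|\partial_tv|$ and $|v|^{p+1}$, and both are bounded \emph{pointwise} by the energy density. Letting $h$ depend on the amplitude costs nothing: we prescribe $\partial_yG$ and integrate in $y$, so $h$ is never differentiated.

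The closest earlier functional is that of~\cite{LM}. Smoothing a coefficient that is H\"older in time, at a scale set by the frequency of oscillation, is the idea behind the approximate energies of Colombini, De Giorgi and Spagnolo~\cite{CDS} for linear hyperbolic equations. Here the nonlinear frequency $|v|^{\frac{p-1}2}$ takes the place of the Fourier variable. Amplitude and frequency are also linked in~\cite{SX}, where each Littlewood--Paley piece of $f(v)$ is split according to the size of $v$. Our contribution is the potential $G$ of Lemma~\ref{lemKey}. The probabilistic and compactness steps use standard arguments, which we give in full.

\subsubsection{Organization}
Section~\ref{secProba} shows that random free waves satisfy \eqref{hyp}. Section~\ref{secProof} proves the two theorems. Appendix~\ref{app} states the classical facts that we use.

\section{Probabilistic estimates}\label{secProba}

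\subsection{The randomization}\label{secSetting}
The setting is that of \cite{BT08,BOP,OP,latocca}. Let $k\in\Z^3$. On $\T^3$, let $Q_k$ be the orthogonal projector onto $e^{2i\pi k\cdot x}$. On $\R^3$, let $Q_k:=\psi(D-k)$, where $\psi\in\cC_c^\infty((-1,1)^3)$ satisfies $\psi(-\xi)=\overline{\psi(\xi)}$ and $\sum_k\psi(\cdot-k)=1$. In both cases the Cauchy--Schwarz inequality on the Fourier side gives $\|Q_kw\|_{L^\infty}\lesssim\|Q_kw\|_{L^2}$, uniformly in $k$. By H\"older's inequality and Plancherel's theorem,
\begin{equation}\label{bernstein}
\sum_k\|Q_kw\|_{L^q}^2\lesssim\sum_k\|Q_kw\|_{L^2}^2\lesssim\|w\|_{L^2}^2,\qquad 2\le q\le\infty .
\end{equation}

Write $\Z^3$ as a disjoint union $\{0\}\cup I\cup(-I)$. For $i=0,1$, let $(X_k^{(i)})_{k\in\Z^3}$ be complex random variables on a probability space $(\Omega,\mathcal F,\mathbb P)$ with $X^{(i)}_{-k}=\overline{X^{(i)}_k}$. We assume that the real variables $X_0^{(i)}$, $\operatorname{Re}X_k^{(i)}$, $\operatorname{Im}X_k^{(i)}$, $k\in I$, are independent, and that for some $c>0$ each of them, say $Y$, satisfies
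\begin{equation}\label{subgauss}
\E\big[e^{\gamma Y}\big]\le e^{c\gamma^2}\qquad\text{for all }\gamma\in\R .
\end{equation}
Set
\[
R_iw:=\sum_{k\in\Z^3}X_k^{(i)}Q_kw .
\]
For $w\in H^r$ the series converges in $L^2(\Omega,H^r)$. The operators $R_i$ preserve real-valuedness and commute with Fourier multipliers. By definition, $\mathcal M^s(U)$ is the set of laws of $(R_0\phi_0,R_1\phi_1)$, where $(\phi_0,\phi_1)$ ranges over the real-valued elements of $\cH^s$.

\subsection{Time regularity of the free wave}
For $2\le q<\infty$, Khinchin's inequality (Lemma~\ref{lemKhinchin}) at each point $x$, Minkowski's inequality and \eqref{bernstein} give the usual gain of integrability:
\begin{equation}\label{gain}
\|R_iw\|_{L^q(\Omega\times U)}\lesssim_q\Big\|\Big(\sum_k|Q_kw|^2\Big)^{1/2}\Big\|_{L^q}
\le\Big(\sum_k\|Q_kw\|_{L^q}^2\Big)^{1/2}\lesssim\|w\|_{L^2}.
\end{equation}

\begin{proposition}[H\"older continuity in time]\label{propHolder}
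Let $0<\sigma<\min\{s,1\}$ and $\mu\in\mathcal M^s(U)$. For $\mu$-almost every $(u_0,u_1)$, the free wave \eqref{free} belongs to $\cC^\sigma_{\mathrm{loc}}(\R,L^\infty(U))$.
\end{proposition}

\begin{proof}
The set of such data is Borel, because the norm of $z$ in $\cC^\sigma([-T,T],L^\infty)$ is a lower semicontinuous function on $\cH^s$. It is therefore enough to take $(u_0,u_1)=(R_0\phi_0,R_1\phi_1)$, fix an integer $T$, and show that this norm is almost surely finite. We may assume $s\le1$. Choose $q$ so large that $s-\frac5q>\sigma$, and set
\[
\theta:=s-\tfrac4q\in(0,1),\qquad B:=W^{4/q,q}(U)\hookrightarrow L^\infty(U).
\]
For $t,t'\in[-T,T]$ and $\rho\ge0$ we have
\[
|\cos t\rho-\cos t'\rho|+\langle\rho\rangle\Big|\frac{\sin t\rho-\sin t'\rho}{\rho}\Big|
\lesssim_T\min\big\{1,\langle\rho\rangle|t-t'|\big\}\le\langle\rho\rangle^\theta|t-t'|^\theta .
\]
Hence $\langle\nabla\rangle^{4/q}(z(t)-z(t'))=R_0w_0+R_1w_1$, where the $w_i$ are deterministic and $\|w_i\|_{L^2}\lesssim_T|t-t'|^\theta\|\phi_i\|_{H^{s-i}}$. By \eqref{gain},
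\[
\E\big[\|z(t)-z(t')\|_B^q\big]\lesssim_{q,T}|t-t'|^{\theta q}\,\|(\phi_0,\phi_1)\|_{\cH^s}^q .
\]
Also $z(0)=R_0\phi_0\in L^q(\Omega,B)$, again by \eqref{gain}. Since $\sigma<\theta-\frac1q$, Kolmogorov's criterion (Theorem~\ref{thKolmogorov}) gives a modification of $z$ with paths in $\cC^\sigma([-T,T],B)$. Almost surely it agrees with $z$ at all rational times. It then agrees with $z$ at all times, both being continuous with values in distributions.
\end{proof}

\section{Proof of Theorems~\ref{thMain} and~\ref{thDet}}\label{secProof}

In this section $z$ is a fixed function satisfying \eqref{hyp}. We use a measurable representative with the following property: for every $T>0$ there is $M\ge1$ such that
\begin{equation}\label{pointwise}
|z(t,x)|\le M,\qquad|z(t,x)-z(t',x)|\le M|t-t'|^{s_p}\qquad\text{for }|t|,|t'|\le T+1,\ x\in U.
\end{equation}
To obtain it, note that for rational times these bounds hold outside a single null set of points $x$. Set $z=0$ on that set and extend by continuity in $t$.

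\subsection{Local solutions of the regularized equation}\label{secReg}
For $n\ge1$ let $\Pi_n:=\mathbf 1_{[0,n]}(|\nabla|)$. This is an orthogonal projector in every $H^r$. Let $L^2_n$ be its range in real $L^2(U)$. We use the Galerkin scheme
\begin{equation}\label{reg}
\partial_t^2v_n-\Delta v_n+\Pi_nf(z+v_n)=0,\qquad v_n(0)=\partial_tv_n(0)=0,
\end{equation}
in which $z$ is not regularized. All Sobolev norms are equivalent on $L^2_n$. Thus $\Delta$ is bounded on $L^2_n$, and $L^2_n$ embeds in the space of bounded continuous functions. Moreover
\[
\|f(a)-f(b)\|_{L^2}\le p\max\{\|a\|_{L^\infty},\|b\|_{L^\infty}\}^{p-1}\|a-b\|_{L^2}.
\]
So the map $(t,w)\mapsto\Delta w-\Pi_nf(z(t)+w)$ is continuous from $\R\times L^2_n$ to $L^2_n$, and on bounded sets it is bounded and Lipschitz in $w$. By the Picard--Lindel\"of theorem, \eqref{reg} has a maximal solution $v_n\in\cC^2(J_n,L^2_n)$, and $\|v_n\|_{L^2}+\|\partial_tv_n\|_{L^2}$ is unbounded near any finite endpoint of the interval $J_n$.

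\subsection{A priori estimates for the regularized equation}

\begin{proposition}[Uniform bounds]\label{propEnergy}
The solutions $v_n$ are global, and for every $T>0$,
\[
\sup_{n\ge1}\ \sup_{|t|\le T}\big(\|\partial_tv_n(t)\|_{L^2}+\|v_n(t)\|_{H^1}+\|v_n(t)\|_{L^{p+1}}\big)<\infty .
\]
\end{proposition}

The proposition rests on the next lemma, in which there is no space variable.

\begin{lemma}[The averaged potential]\label{lemKey}
Let $M\ge1$, and let $\zeta:[0,T+1]\to[-M,M]$ satisfy $|\zeta(t)-\zeta(t')|\le M|t-t'|^{s_p}$ for all $t,t'$. For $t\in[0,T]$ and $y\in\R$ define
\begin{gather*}
h(y):=(1+|y|)^{-\frac{p-1}2},\qquad\chi(y):=\min\Big\{1,\frac{|y|}{2M}\Big\},\\
Z(t,y):=\frac{\chi(y)}{h(y)}\int_t^{t+h(y)}\zeta(\tau)\dd\tau,\qquad
G(t,y):=\int_0^yf\big(r+Z(t,r)\big)\dd r .
\end{gather*}
Then $G\in\cC^1([0,T]\times\R)$ and, with constants depending only on $p$ and $M$,
\begin{enumerate}[label=(\textit{\roman*})]
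\item $2^{-p}F(y)\le G(t,y)\le2^pF(y)$;
\item $|\partial_tG(t,y)|\lesssim F(y)$;
\item $|\partial_yG(t,y)-f(y+\zeta(t))|^2\lesssim F(y)+\zeta(t)^2$.
\end{enumerate}
\end{lemma}

We first deduce the proposition, and then check the lemma.

\begin{proof}[Proof of Proposition~\ref{propEnergy}]
Replacing $z(t)$ by $z(-t)$, we need only consider $t\ge0$. Fix $T$ and take $M$ as in \eqref{pointwise}. Let $G(t,x,y)$ be the potential of Lemma~\ref{lemKey} for $\zeta=z(\cdot,x)$; its formula shows that it is measurable in $x$. For $t\in J_n\cap[0,T]$ put
\[
E_n(t):=\int_U\Big(\frac{|\partial_tv_n|^2+|\nabla v_n|^2}2+G\big(t,x,v_n(t,x)\big)\Big)\dd x .
\]
Taking the scalar product of \eqref{reg} with $\partial_tv_n=\Pi_n\partial_tv_n$ gives
\[
\int_U\frac{|\partial_tv_n(t)|^2+|\nabla v_n(t)|^2}2\dd x=-\int_0^t\!\!\int_Uf(z+v_n)\,\partial_tv_n\dd x\dd t' .
\]
For each $x$ the function $v_n(\cdot,x)$ is $\cC^1$ and vanishes at $0$, so
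\[
G\big(t,x,v_n(t,x)\big)=\int_0^t\big(\partial_tG+\partial_yG\,\partial_tv_n\big)\dd t',
\]
with the partial derivatives of $G$ evaluated at $(t',x,v_n(t',x))$. The integrand belongs to $L^1((0,t)\times U)$ by (\textit{ii}) and (\textit{iii}), because $z$, $v_n$ and $\partial_tv_n$ are bounded in $L^2\cap L^\infty$ on $[0,t]$. We integrate in $x$, add the two identities, and use (\textit{ii}), (\textit{iii}) and then (\textit{i}):
\begin{align*}
E_n(t)&=\int_0^t\!\!\int_U\Big(\partial_tG+\big(\partial_yG-f(z+v_n)\big)\partial_tv_n\Big)\dd x\dd t'\\
&\lesssim\int_0^t\!\!\int_U\big(F(v_n)+|\partial_tv_n|^2+z^2\big)\dd x\dd t'
\lesssim\int_0^tE_n(t')\dd t'+\|z\|_{L^2(U_T)}^2 .
\end{align*}
Gr\"onwall's lemma yields $E_n(t)\le Ce^{CT}\|z\|_{L^2(U_T)}^2$ with $C=C(p,M)$. By (\textit{i}), this bounds $\|\partial_tv_n\|_{L^2}$, $\|\nabla v_n\|_{L^2}$ and $\|v_n\|_{L^{p+1}}$ uniformly in $n$. Finally $\|v_n(t)\|_{L^2}\le\int_0^t\|\partial_tv_n\|_{L^2}\dd t'$ is bounded too. As $T$ is arbitrary, $J_n$ has no finite endpoint.
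\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemKey}]
By the definition of $s_p$,
\[
h(y)^{s_p-1}=1+|y|,\qquad h(y)^{s_p}=(1+|y|)^{-\frac{p-3}2}.
\]
The functions $Z$ and $\partial_tZ=\frac{\chi}{h}\big(\zeta(t+h)-\zeta(t)\big)$ are continuous in $(t,y)$. Hence $G$ is $\cC^1$, with $\partial_yG=f(y+Z)$. Furthermore
\begin{equation}\label{Zbounds}
|Z|\le M\chi\le\frac{|y|}2,\qquad|\partial_tZ|\le M\chi\,h^{s_p-1}=M\chi\,(1+|y|)\le2M|y| .
\end{equation}

(\textit{i}) By \eqref{Zbounds}, $r+Z(t,r)$ lies between $r/2$ and $2r$. So $f(r+Z(t,r))$ lies between $2^{-p}f(r)$ and $2^pf(r)$, and we integrate from $0$ to $y$.

(\textit{ii}) Again by \eqref{Zbounds},
\[
|\partial_tG|=\Big|\int_0^yf'\big(r+Z(t,r)\big)\,\partial_tZ(t,r)\dd r\Big|\le\int_0^{|y|}p(2r)^{p-1}\,2Mr\dd r\lesssim F(y).
\]

(\textit{iii}) If $|y|\ge2M$, then $Z$ is the mean of $\zeta$ over $[t,t+h]$, so $|Z-\zeta(t)|\le Mh^{s_p}\le M|y|^{-\frac{p-3}2}$. Both $y+Z$ and $y+\zeta(t)$ have modulus at most $2|y|$, and the mean value theorem gives
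\[
|f(y+Z)-f(y+\zeta(t))|\lesssim|y|^{p-1}|y|^{-\frac{p-3}2}=|y|^{\frac{p+1}2}.
\]
If $|y|\le2M$, we bound the two terms separately:
\[
|f(y+Z)|+|f(y+\zeta(t))|\lesssim|y|^p+|\zeta(t)|^p\lesssim|y|^{\frac{p+1}2}+|\zeta(t)| .\qedhere
\]
\end{proof}

\subsection{Passing to the limit}
What remains is the classical compactness argument of~\cite[Chapter~1]{lions}.

\begin{proof}[Proof of Theorem~\ref{thDet}]
By Proposition~\ref{propEnergy}, Rellich's theorem on bounded sets and a diagonal extraction, a subsequence of $(v_n)$ converges to a function $v$ almost everywhere, and weakly in $H^1(U_T)$ and in $L^{p+1}(U_T)$ for every $T$. This gives property (\textit{i}) of Definition~\ref{defWeak}. Since $z\in L^{p+1}(U_T)$, the sequence $f(z+v_n)$ is bounded in $L^{\frac{p+1}p}(U_T)$. By Lemma~\ref{lemWeak}, it converges weakly in this space to $f(z+v)$.

Let $\varphi$ be a $\cC^2$ function with compact support in $U_T$. By \eqref{reg},
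\[
\int_\R\int_U\big(\partial_tv_n\,\partial_t\varphi-\nabla v_n\cdot\nabla\varphi-f(z+v_n)\,\Pi_n\varphi\big)\dd x\dd t=0 .
\]
For each $t$ we have $\Pi_n\varphi(t)\to\varphi(t)$ in $H^2\hookrightarrow L^{p+1}$, with a bound uniform in $t$ and $n$. Thus $\Pi_n\varphi\to\varphi$ strongly in $L^{p+1}(U_T)$, and letting $n\to\infty$ gives property (\textit{iii}).

By duality $L^{\frac{p+1}p}\hookrightarrow H^{-2}$, so \eqref{reg} shows that $\partial_t^2v_n$ is bounded in $L^\infty((-T,T),H^{-2})$. Therefore $(v_n,\partial_tv_n)$ is bounded in $H^1((-T,T),L^2\times H^{-2})$, and converges weakly to $(v,\partial_tv)$ in this space. The elements of this space are continuous in time, and evaluation at $t=0$ is a bounded linear map. This gives property (\textit{ii}).

Finally, the bound of Proposition~\ref{propEnergy} passes to the weak limit, so $(v,\partial_tv)$ is locally bounded in $\cH^1$. As it is continuous in $L^2\times H^{-2}$, it is continuous in $\cH^r$ for all $r<1$ by interpolation.
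\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
The free wave \eqref{free} always belongs to $\cC^0(\R,H^s)\subset\cC^0(\R,L^2)$. By Proposition~\ref{propHolder} with $\sigma=s_p$, it satisfies \eqref{hyp} for $\mu$-almost every $(u_0,u_1)$. For such data take $v$ from Theorem~\ref{thDet}. Then $u=z+v$ is a global weak solution.
\end{proof}

\appendix

\section{Classical tools}\label{app}

We used the Sobolev embeddings $W^{r,q}(U)\hookrightarrow L^\infty(U)$ for $1<q<\infty$, $rq>3$, and $H^2(U)\hookrightarrow L^q(U)$ for $2\le q\le\infty$, together with the following three facts.

\begin{lemma}[Khinchin's inequality, see {\cite[Lemma~3.1]{BT08}}]\label{lemKhinchin}
Let $X_k^{(i)}$ be as in Section~\ref{secSetting} and $2\le q<\infty$. For every complex sequence $(c_k)\in\ell^2(\Z^3)$,
\[
\Big\|\sum_kc_kX_k^{(i)}\Big\|_{L^q(\Omega)}\lesssim_q\|(c_k)\|_{\ell^2}.
\]
\end{lemma}

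\begin{proof}
It suffices to treat finite sums. The real and imaginary parts have the form $S=\sum_ja_jY_j$, where the $Y_j$ are independent and satisfy \eqref{subgauss}, and the $a_j$ are real with $\|(a_j)\|_{\ell^2}\lesssim\|(c_k)\|_{\ell^2}$. By homogeneity assume $\sum_ja_j^2=1$. Then $\E[|S|^q]\lesssim_q\E[e^S+e^{-S}]\le2e^c$.
\end{proof}

\begin{theorem}[Kolmogorov's criterion, {\cite[Theorem~3.23]{kallenberg}}]\label{thKolmogorov}
Let $(Y(t))_{|t|\le T}$ be random variables with values in a separable Banach space $B$. Suppose that $\E[\|Y(t)-Y(t')\|_B^q]\lesssim|t-t'|^{\theta q}$ for some $q\ge1$, and let $0<\sigma<\theta-\frac1q$. Then $Y$ has a modification whose paths are almost surely $\sigma$-H\"older continuous from $[-T,T]$ to $B$.
\end{theorem}

\begin{lemma}[See {\cite[Chapter~1, Lemme~1.3]{lions}}]\label{lemWeak}
Let $1<q<\infty$. If $(g_n)$ is bounded in $L^q(U_T)$ and converges to $g$ almost everywhere, then it converges to $g$ weakly in $L^q(U_T)$.
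\end{lemma}

\begin{proof}
Fatou's lemma gives $g\in L^q$. By Egorov's theorem and H\"older's inequality, $g_n\to g$ in $L^1$ on sets of finite measure. Bounded functions supported in such sets are dense in the dual of $L^q$.
\end{proof}

\end{document}
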